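\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\step}[1]{\par\medskip\textit{#1}\par\medskip}

\title{\textbf{Directional Poincar\'e inequalities in $L^p$ and on arbitrary closed manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we study the inequality $\|f\|_p\leq C\|\nabla f\|_p^{1-\delta}\|Yf\|_p^{\delta}$, where $Y$ is a vector field and $f$ has zero mean. Steinerberger proved it in $L^2$ for badly approximable directions on the torus, and asked what happens in $L^p$ and on other manifolds. We answer both questions. On tori, and on all compact nilmanifolds, we find the exact arithmetic condition under which it holds for a left-invariant field. The condition is the same for all $1\leq p\leq\infty$ and involves only the abelianization. On an arbitrary closed connected manifold, the exponents realized in $L^2$ by a smooth vector field are exactly $\delta\leq 1/2$ in dimension two, and $\delta<1$ in every higher dimension.
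\end{abstract}

\section{Introduction}\label{s1}

In this paper, we consider a closed connected Riemannian manifold $M$ of dimension $d\geq2$, and a smooth vector field $Y$ on $M$. If $[f]$ denotes the mean of a function $f$, the Poincar\'e inequality reads
\[ \|f-[f]\|_p\leq C\|\nabla f\|_p,\quad 1\leq p\leq\infty. \]
We would like to replace as large a power of the gradient as possible by the single derivative $Yf=df(Y)$. Given $0<\delta\leq1$, we say that $Y$ satisfies a \textit{directional Poincar\'e inequality} in $L^p$ with exponent $\delta$ if there is a constant $C$ such that, for all smooth $f$,
\begin{equation}\label{DP}
\|f-[f]\|_p\leq C\|\nabla f\|_p^{1-\delta}\|Yf\|_p^{\delta}. \tag{$*$}
\end{equation}
This says that a function which is far from constant, but almost invariant under the flow of $Y$, must have a large gradient. The larger $\delta$ is, the stronger the statement.

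\subsection{The inequality on the torus}\label{s11}

These inequalities were introduced by Steinerberger \cite{Ste16}. Let $M=\T^d=\R^d/\Z^d$ and let $Y=\omega\in\R^d$ be a constant vector field. Assume that $\omega$ is badly approximable, which means that $|k|^{d-1}|k\cdot\omega|$ is bounded away from zero for $k\in\Z^d\setminus\{0\}$. He proved that
\begin{equation}\label{ste}
\|f-[f]\|_2^d\leq C\|\nabla f\|_2^{d-1}\|\omega\cdot\nabla f\|_2,
\end{equation}
which is~\eqref{DP} with $p=2$ and $\delta=1/d$. The proof uses Fourier series and Parseval's identity. Dattori da Silva and Kowacs \cite{DK25} extended this $L^2$ theory to left-invariant vector fields on compact Lie groups, with a condition on the Fourier symbol of the field.

\subsection{Two questions of Steinerberger}\label{s12}

Two problems are raised in \cite{Ste16}. The first is whether inequalities comparable to~\eqref{ste} hold in $L^p(\T^d)$. The second is whether~\eqref{DP} holds, for some $\delta>0$, for suitable vector fields on other manifolds. Steinerberger points to closed orbits as a source of topological restrictions, since one can test~\eqref{DP} on functions concentrated near them.

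\subsection{Related results}\label{s13}

For $p=\infty$, the first problem is tied to the time that a linear flow needs to fill the torus up to a given precision. Sharp bounds for this time are known (\cite{BGW98}, \cite{BBB03}, \cite{Bou16}), and they readily give the analogue of~\eqref{ste} for the supremum norm. They compare the values of $f$ along a single orbit, and so do not apply directly when $p$ is finite.

After tori, the simplest examples are nilmanifolds. A theorem of L.~Green \cite{AGH63} says that a nilflow is ergodic if and only if the linear flow it induces on the abelianization is. Effective equidistribution theorems are also available (see \cite{GT12}), but their exponents deteriorate as the dimension and the step of the group increase.

\subsection{Approach via periodic averages and attractors}\label{s14}

We will show that~\eqref{ste} holds in every $L^p$ with the same exponent. More generally, a nilflow satisfies~\eqref{DP} as soon as the inequality holds for the characters of the abelianization. There is no loss in the exponent, whatever the step.

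The proof does not use harmonic analysis. We replace $Y$ by finitely many nearby vector fields whose projections to the abelianization are periodic. On tori, obtaining such periodic directions by Diophantine duality and averaging along them one after the other is a technique of Bounemoura and Fischler (\cite{BF13}, \cite{BF14}). In a nilpotent group, commutators of these directions provide closed orbits at every level of the lower central series. Commutators are used in a similar way to compare the diameter of a finite nilpotent group with that of its abelianization \cite{BT16}.

For the second problem, we find that the exponents available in $L^2$ depend on the dimension of $M$ and on nothing else. On surfaces, the bound $\delta\leq1/2$ comes from the eigenvalue estimates of Hersch and Yang--Yau, and it is attained by a flow with an attracting closed orbit. In higher dimensions, every $\delta<1$ is attained. We use versions of the attractors of Smale \cite{Sma67} and Plykin \cite{Ply74} which contract volumes much more slowly than they contract their stable leaves.

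\section{Statements}\label{s2}

\subsection{Setting}\label{s21}

Functions are smooth and real-valued, and $L^p$ norms on $M$ refer to the volume normalized to have mass one. For $p<\infty$, all our inequalities extend to $W^{1,p}$ by density. When $p$ is fixed, we write
\[ \osc(f;U)=\inf_{c\in\R}\|f-c\|_{L^p(U)}. \]
Since $\osc(f;M)\leq\|f-[f]\|_p\leq2\,\osc(f;M)$, the validity of~\eqref{DP} does not depend on the metric.

Let $b=1+\sup|Y|$, so that $|Yf|\leq b|\nabla f|$. It follows that~\eqref{DP} remains true when $\delta$ is decreased. It also follows that~\eqref{DP} is implied by
\begin{equation}\label{add}
\osc(f;M)\leq C\left(\varepsilon^{\delta-1}\|Yf\|_p+\varepsilon^{\delta}\|\nabla f\|_p\right)\quad\text{for all } 0<\varepsilon\leq1.
\end{equation}
Indeed, one takes $\varepsilon=\|Yf\|_p/(b\|\nabla f\|_p)$, or lets $\varepsilon\to0$ if $Yf=0$.

\subsection{Tori and nilmanifolds}\label{s22}

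Let $G$ be a connected, simply connected nilpotent Lie group of dimension $d$ and step $s$, with Lie algebra $\g$. Let $\Gamma$ be a lattice in $G$ and $M=\Gamma\backslash G$. An element $Y\in\g$ defines a vector field on $M$, whose flow is $\Gamma x\mapsto\Gamma x\exp(tY)$.

We identify $G/[G,G]$ with $\R^n$ in such a way that the image of $\Gamma$ is $\Z^n$, and we denote by $\pi:\g\to\R^n$ the corresponding projection. The vector $\omega=\pi(Y)$ is the \textit{frequency} of $Y$. We use a left-invariant metric for which $\pi$ is an isometry from $[\g,\g]^\perp$ onto Euclidean space $\R^n$. The torus is the case $s=1$, $n=d$.

\begin{theorem}\label{thm1}
Let $M$ be a compact nilmanifold and let $Y\in\g$ have frequency $\omega$. Let $1\leq p\leq\infty$ and $0<\delta\leq1$. Then~\eqref{DP} holds if and only if
\begin{equation}\label{dio}
\gamma=\inf_{k\in\Z^n\setminus\{0\}}|k|^{1-\delta}|k\cdot\omega|^{\delta}>0.
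\end{equation}
In particular, for $\omega\in\R^d$ and any $1\leq p\leq\infty$, the inequality
\[ \|f-[f]\|_p^d\leq C\|\nabla f\|_p^{d-1}\|\omega\cdot\nabla f\|_p \]
holds on $\T^d$ if and only if $\omega$ is badly approximable.
\end{theorem}

There are nilmanifolds with $n=2$ in every dimension $d\geq2$. On each of them, any $Y\in\g$ with frequency $(1,\sqrt2)$ satisfies~\eqref{DP} with $\delta=1/2$.

\subsection{An estimate uniform in the frequency}\label{s23}

Behind Theorem~\ref{thm1} is a two-sided estimate which needs no arithmetic assumption. For $\varepsilon>0$, let
\[ m(\omega,\varepsilon)=\min_{k\in\Z^n\setminus\{0\}}\big(|k\cdot\omega|+\varepsilon|k|\big). \]

\begin{theorem}\label{thm2}
Let $M$ be a compact nilmanifold and $C_0=2^{s+1}d\,n!$. For every $Y\in\g$ with frequency $\omega$, every $\varepsilon>0$ and every $1\leq p\leq\infty$,
\begin{equation}\label{two}
C_0^{-1}m(\omega,\varepsilon)\leq\inf_f\frac{\|Yf\|_p+\varepsilon\|\nabla f\|_p}{\|f-[f]\|_p}\leq2\pi\, m(\omega,\varepsilon),
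\end{equation}
where the infimum is over non-constant functions.
\end{theorem}

\subsection{Arbitrary manifolds}\label{s24}

We now fix the manifold and allow any smooth vector field.

\begin{theorem}\label{thm3}
Let $M$ be a closed connected surface and $0<\delta\leq1$. There is a smooth vector field on $M$ satisfying~\eqref{DP} with $p=2$ if and only if $\delta\leq1/2$. Moreover, there is a smooth vector field on $M$ satisfying~\eqref{DP} with $\delta=1-1/p$ for all $1<p<\infty$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $M$ be a closed connected manifold of dimension $d\geq3$. For every $0<\delta<1$, there is a smooth vector field on $M$ satisfying~\eqref{DP} for all $1\leq p<\infty$. No smooth vector field satisfies~\eqref{DP} with $\delta=1$ and $1\leq p<\infty$.
\end{theorem}

The vector fields constructed for these two theorems do not preserve the volume. We do not determine the best exponent among volume-preserving fields on a general manifold, nor the best exponent on surfaces when $p\neq2$.

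\section{Proof of Theorem~\ref{thm1} assuming Theorem~\ref{thm2}}\label{s3}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\theta:M\to\T^n$ be the natural projection, which sends the volume of $M$ to Lebesgue measure. For $k\in\Z^n\setminus\{0\}$, the function $f_k=\cos(2\pi k\cdot\theta)$ has zero mean and the same $L^p$ norm as $\sin(2\pi k\cdot\theta)$. Hence
\begin{equation}\label{char}
\|Yf_k\|_p=2\pi|k\cdot\omega|\,\|f_k\|_p,\quad\|\nabla f_k\|_p=2\pi|k|\,\|f_k\|_p.
\end{equation}
Testing~\eqref{DP} on these functions gives~\eqref{dio}.

Conversely, assume~\eqref{dio}. For all $k\neq0$,
\[ |k\cdot\omega|+\varepsilon|k|\geq|k\cdot\omega|^\delta(\varepsilon|k|)^{1-\delta}\geq\gamma\varepsilon^{1-\delta}. \]
The first inequality in~\eqref{two} then gives~\eqref{add} with $C=C_0\gamma^{-1}$, and~\eqref{DP} follows. The last assertion of the theorem is the case $s=1$, $\delta=1/d$.
\end{proof}

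\section{Proof of Theorem~\ref{thm2}}\label{s4}

The second inequality in~\eqref{two} follows from~\eqref{char}, so only the first remains. In \S\ref{s41} we find $n$ independent integer vectors close to the line $\R\omega$. In \S\ref{s42} we show that arbitrary lifts of such vectors to $\g$ satisfy a Poincar\'e inequality with a fixed constant. The two facts are combined in \S\ref{s43}.

\subsection{Periodic directions}\label{s41}

The following lemma is a form of the duality between small linear forms and simultaneous approximation established in \cite{BF13}. We derive it from Mahler's transference theorem.

\begin{lemma}\label{approx}
Let $\omega\in\R^n$, $\varepsilon>0$ and $T=n!/m(\omega,\varepsilon)$. There are linearly independent vectors $u_1,\dots,u_n\in\Z^n$ of the form
\[ u_j=t_j\omega+e_j,\quad t_j\in[-T,T],\quad|e_j|\leq\varepsilon T. \]
\end{lemma}

\begin{proof}
The set $\mathcal C=\{t\omega+e\;|\;|t|\leq1,\ |e|\leq\varepsilon\}$ is a symmetric convex body, with support function $k\mapsto|k\cdot\omega|+\varepsilon|k|$. So $m(\omega,\varepsilon)$ is the first minimum of the polar body of $\mathcal C$ with respect to $\Z^n$. Mahler's theorem (\cite{Cas59}, Chapter VIII) states that the product of this number and the $n$-th minimum of $\mathcal C$ is at most $n!$. Thus $T\mathcal C$ contains $n$ independent integer vectors.
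\end{proof}

\subsection{Averaging along commutators}\label{s42}

\begin{proposition}\label{aver}
Let $W_1,\dots,W_n\in\g$ be such that $\pi(W_1),\dots,\pi(W_n)$ are linearly independent vectors of $\Z^n$. Then, for all $f$ and all $1\leq p\leq\infty$,
\[ \|f-[f]\|_p\leq2^{s+1}d\,\eta,\quad\text{where}\quad\eta=\max_{1\leq j\leq n}\|W_jf\|_p. \]
\end{proposition}

\begin{proof}
Let $G=G_1\supset\cdots\supset G_{s+1}=\{1\}$ be the lower central series, and let $\g_r$ be the Lie algebra of $G_r$. By Mal'cev's theory (\cite{CG90}, Chapter 5), the group
\[ \mathcal T_r=G_r/(\Gamma\cap G_r)G_{r+1} \]
is a torus with Lie algebra $\g_r/\g_{r+1}$. If $d_r$ is its dimension, then $d_1+\cdots+d_s=d$. The argument has four steps.

\step{1. Right translations}

For $a\in G$, let $(R_af)(\Gamma x)=f(\Gamma xa)$. The operators $R_a$ are isometries of $L^p$, and $R_{ab}=R_aR_b$. So the function $\rho(a)=\|R_af-f\|_p$ satisfies $\rho(ab)\leq\rho(a)+\rho(b)$. Integrating $W_jf$ along the flow of $W_j$, we get
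\begin{equation}\label{gen}
\rho(\exp(tW_j))\leq\eta,\quad|t|\leq1.
\end{equation}

\step{2. Averages over the tori $\mathcal T_r$}

Let $E_r$ be the space of smooth functions invariant under $R_a$ for all $a\in G_r$. It is preserved by all right translations, because $G_r$ is normal. Since $[G,G_r]=G_{r+1}$, the operators $R_z$ with $z\in G_r$ commute with all right translations on $E_{r+1}$. Moreover, if $h\in E_{r+1}$ and $z\in\Gamma\cap G_r$, then
\[ h(\Gamma xz)=h(\Gamma z^{-1}xz)=h\big(\Gamma x(x^{-1}z^{-1}xz)\big)=h(\Gamma x). \]
Thus $\mathcal T_r$ acts on $E_{r+1}$. Set $h_{s+1}=f$, and for $r=s,\dots,1$ let $h_r\in E_r$ be the average of $h_{r+1}$ under this action. Averaging preserves the mean, so $h_1=[f]$. It also commutes with right translations and does not increase $L^p$ norms, so
\begin{equation}\label{mono}
\|R_ah_r-h_r\|_p\leq\rho(a),\quad a\in G,\quad1\leq r\leq s+1.
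\end{equation}

\step{3. Closed orbits in $\mathcal T_r$}

For $J=(j_1,\dots,j_r)\in\{1,\dots,n\}^r$, consider the iterated Lie bracket and the iterated group commutator
\[ W_J=[W_{j_1},[W_{j_2},\dots,W_{j_r}]\cdots],\quad c_J(t)=[\exp(tW_{j_1}),[\exp W_{j_2},\dots,\exp W_{j_r}]\cdots]. \]
For $r=1$ these are $W_{j_1}$ and $\exp(tW_{j_1})$. By the Baker--Campbell--Hausdorff formula, $c_J(t)$ equals $\exp(tW_J)$ modulo $G_{r+1}$.

Modulo $G_{r+1}$, a commutator of $r$ elements depends only on their classes modulo $G_2$. As $\pi(W_j)\in\Z^n$, each $\exp W_j$ is congruent modulo $G_2$ to an element of $\Gamma$. Hence $c_J(1)\in(\Gamma\cap G_r)G_{r+1}$. In other words, $t\mapsto\exp(tW_J)$ defines a homomorphism from $\R/\Z$ to $\mathcal T_r$.

For $0\leq t\leq1$, the element $c_J(t)$ is a product of $3\cdot2^{r-1}-2\leq2^{s+1}$ factors of the form appearing in~\eqref{gen}. Together with~\eqref{mono}, this gives
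\begin{equation}\label{circle}
\|A_Jh_{r+1}-h_{r+1}\|_p\leq2^{s+1}\eta,\quad\text{where}\quad A_J=\int_0^1R_{\exp(tW_J)}\,dt.
\end{equation}

\step{4. Successive periodic averages}

The $W_j$ span $\g$ modulo $\g_2$, so the $W_J$ of length $r$ span $\g_r$ modulo $\g_{r+1}$. Choose $J_1,\dots,J_{d_r}$ giving a basis of $\g_r/\g_{r+1}$. The corresponding homomorphism $\T^{d_r}\to\mathcal T_r$ is onto, so it sends Haar measure to Haar measure. This means that
\[ h_r=A_{J_1}\cdots A_{J_{d_r}}h_{r+1}. \]
Each $A_J$ has norm at most one on $L^p$, and~\eqref{circle} yields $\|h_r-h_{r+1}\|_p\leq2^{s+1}d_r\eta$. Summing over $r$ proves the proposition.
\end{proof}

\subsection{Conclusion}\label{s43}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $u_j=t_j\omega+e_j$ as in Lemma~\ref{approx}. Let $\tilde e_j\in[\g,\g]^\perp$ be the lift of $e_j$, and set $W_j=t_jY+\tilde e_j$. Then $\pi(W_j)=u_j$ and
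\[ \|W_jf\|_p\leq|t_j|\,\|Yf\|_p+|e_j|\,\|\nabla f\|_p\leq\frac{n!}{m(\omega,\varepsilon)}\big(\|Yf\|_p+\varepsilon\|\nabla f\|_p\big). \]
Proposition~\ref{aver} now gives the first inequality in~\eqref{two}.
\end{proof}

When $s=1$, the proof of this inequality uses only the isometric action of $\T^n$ on $M$. It therefore applies, with a constant depending on the action, to any Killing field on a closed manifold, provided $[f]$ is replaced by the average of $f$ over the torus generated by the flow. This includes left-invariant fields on compact Lie groups, for every $p$.

\section{Proof of Theorem~\ref{thm3}}\label{s5}

From now on, $\varphi_t$ denotes the flow of $Y$. We write $u\lesssim v$ if $u\leq Cv$, where $C$ may depend on $p$ and on the manifolds, maps and vector fields that have been fixed. It never depends on the function being estimated, on $\varepsilon$, or on the number $k$ of iterations used in \S\ref{s6}.

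\subsection{The upper bound}\label{s51}

On a closed connected surface, the product of the area and the first non-zero eigenvalue of the Laplacian is bounded by a constant which does not depend on the metric. This is due to Hersch \cite{Her70} for the sphere and to Yang and Yau \cite{YY80} for orientable surfaces. For non-orientable surfaces, see \cite{LY82} and \cite{Kar16}.

Let $Y$ be a smooth vector field and $0<\varepsilon\leq1$. The quadratic form $\xi\mapsto\xi(Y)^2+\varepsilon^2|\xi|^2$ on covectors has determinant $w^2$ in an orthonormal frame, where
\[ w=\varepsilon(\varepsilon^2+|Y|^2)^{1/2}\lesssim\varepsilon. \]
After division by $w$, it is therefore dual to a Riemannian metric with the same area element as the original one. Let $f$ be a first non-constant eigenfunction of this new metric, with $\|f\|_2=1$. Then $[f]=0$, and the eigenvalue bound reads
\[ \int_Mw^{-1}\big(|Yf|^2+\varepsilon^2|\nabla f|^2\big)\lesssim1. \]
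It follows that $\|Yf\|_2\lesssim\varepsilon^{1/2}$ and $\|\nabla f\|_2\lesssim\varepsilon^{-1/2}$. If~\eqref{DP} holds with $p=2$, we obtain $1\lesssim\varepsilon^{\delta-1/2}$ for all small $\varepsilon$. Hence $\delta\leq1/2$.

\subsection{An attracting closed orbit}\label{s52}

Embed the annulus $U=\T\times[-1,1]$ in $M$, with coordinates $(x,y)$. The vector field $\partial_x-y\partial_y$ points strictly inward along $\partial U$. Let $Y$ be its extension to $M$ given by Lemma~\ref{tech2}.

Let $1<p<\infty$ and $\varepsilon=e^{-t}$ with $t\geq0$. On $U$ we have $\varphi_t(x,y)=(x+t,\varepsilon y)$, which multiplies the area $dx\,dy$ by $\varepsilon$. So the function $h=f\circ\varphi_t$ satisfies
\[ \|h-f\|_{L^p(U)}\lesssim\int_0^te^{\tau/p}\,d\tau\,\|Yf\|_p\lesssim\varepsilon^{-1/p}\|Yf\|_p, \]
and also
\[ \|Yh\|_{L^p(U)}\lesssim\varepsilon^{-1/p}\|Yf\|_p,\quad\|\partial_yh\|_{L^p(U)}\lesssim\varepsilon^{1-1/p}\|\nabla f\|_p. \]
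Since $\partial_xh=Yh+y\partial_yh$, the last two bounds control the whole gradient of $h$. The usual Poincar\'e inequality for $h$ on $U$ then gives
\[ \osc(f;U)\lesssim\varepsilon^{-1/p}\|Yf\|_p+\varepsilon^{1-1/p}\|\nabla f\|_p. \]
By Lemma~\ref{tech2}, the same bound holds for $\osc(f;M)$. This is~\eqref{add} with $\delta=1-1/p$. For $p=2$ it gives the exponent $1/2$, hence all smaller ones, and Theorem~\ref{thm3} is proved.

\section{Proof of Theorem~\ref{thm4}}\label{s6}

We rule out $\delta=1$ in \S\ref{s61}. In \S\ref{s62} we reduce the existence statement to an inequality for a map in dimension $d-1$. That map is constructed in \S\ref{s63} when $d\geq4$, and in \S\ref{s64} when $d=3$.

\subsection{The exponent one}\label{s61}

Suppose that $\|f-[f]\|_p\leq C\|Yf\|_p$ for all smooth $f$, with $1\leq p<\infty$. By density, this also holds for Lipschitz $f$. Let $J(t,x)$ be the Jacobian of $\varphi_t$ at $x$, so that $\int_MJ(t,x)\,dx=1$ for every $t$.

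Fix $x\in M$ and $T>0$, and let $a(t)=\max(1-|t|/T,0)$. For a smooth function $\beta\geq0$ with $\|\beta\|_p=1$, define
\[ f(z)=\left(\int_\R a(t)^p\beta(\varphi_{-t}z)^p\,dt\right)^{1/p}. \]
Replacing $z$ by $\varphi_\tau z$ amounts to replacing $a$ by $a(\cdot+\tau)$. By Minkowski's inequality, $f$ is Lipschitz and
\[ |Yf(z)|^p\leq T^{-p}\int_{-T}^T\beta(\varphi_{-t}z)^p\,dt \]
almost everywhere.

Now let the support of $\beta$ shrink to $x$. Then $\int_M\beta(\varphi_{-t}z)^p\,dz$ tends to $J(t,x)$, uniformly for $|t|\leq T$. The support of $f$ shrinks to an arc of orbit, which has measure zero, so eventually $\|f\|_p\leq2\|f-[f]\|_p$. In the limit we get
\[ 2^{-p}\int_{-T/2}^{T/2}J(t,x)\,dt\leq(2C)^pT^{-p}\int_{-T}^TJ(t,x)\,dt. \]
Integrating over $x$ gives $T^p\leq2(4C)^p$, which is false for large $T$.

\subsection{Reduction to a map}\label{s62}

\begin{proposition}\label{map}
Let $d\geq3$. There is a constant $B\geq1$, depending only on $d$, with the following property. For arbitrarily small $\mu>0$, there exist a compact connected domain $P\subset\R^{d-1}$ with smooth boundary and a smooth embedding $F:P\to\mathrm{int}\,P$ such that:
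\begin{itemize}
\item[(i)] $F$ is isotopic to the inclusion, through embeddings of $P$ in $\R^{d-1}$;
\item[(ii)] for all $1\leq p<\infty$, all smooth functions $g$ on $P$ and all integers $k\geq0$,
\begin{equation}\label{disc}
\osc(g;P)\lesssim B^k\Delta_k,\quad\text{where}\quad\Delta_k=\|g\circ F-g\|_{L^p(P)}+\mu^k\|\nabla g\|_{L^p(P)}.
\end{equation}
\end{itemize}
\end{proposition}

The implicit constant in~\eqref{disc} may depend on $\mu$, but $B$ does not. Let us first finish the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Given $0<\delta<1$, take $P$ and $F$ as above, with $\mu<1$ so small that $B\leq\mu^{\delta-1}$. For $0<\varepsilon\leq1$, choose $k$ with $\mu^{k+1}<\varepsilon\leq\mu^k$. Then~\eqref{disc} gives
\begin{equation}\label{disc2}
\osc(g;P)\lesssim\varepsilon^{\delta-1}\|g\circ F-g\|_{L^p(P)}+\varepsilon^\delta\|\nabla g\|_{L^p(P)}.
\end{equation}

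\step{1. Construction of the vector field}

By (i) and the isotopy extension theorem, there is a compactly supported isotopy $(\psi_t)_{0\leq t\leq1}$ of $\R^{d-1}$ with $\psi_0=\mathrm{Id}$ and $\psi_1=F$ on $P$. We take it stationary near $t=0$ and $t=1$. The curves $t\mapsto(\psi_tz,t)$ are then orbits of a smooth vector field $Y_0$ on $\R^{d-1}\times\T$. This manifold is diffeomorphic to a tubular neighborhood of a circle in $\R^d$, so we may regard it as an open subset of $M$.

The compact set
\[ K=\{(\psi_tz,t)\;|\;z\in P,\ 0\leq t\leq1\} \]
is forward invariant, and the time-two map of $Y_0$ sends it into its interior. So the intersection $\Lambda$ of its forward images is an asymptotically stable compact invariant set, whose basin contains $K$. By Wilson's theorem \cite{Wil69}, this basin carries a smooth proper non-negative function which vanishes exactly on $\Lambda$ and has negative derivative along $Y_0$ elsewhere.

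Let $U$ be a sublevel set of this function containing $K$. It is a compact domain with smooth boundary, $Y_0$ points strictly inward along $\partial U$, and the flow sends $U$ into $K$ in finite time. We let $Y$ be the extension of $Y_0|_U$ given by Lemma~\ref{tech2}. By Lemmas~\ref{tech1} and~\ref{tech2},
\begin{equation}\label{red}
\osc(f;M)\lesssim\osc(f;K)+\|Yf\|_p.
\end{equation}

\step{2. The estimate}

Given $f$, set $g_t(z)=f(\psi_tz,t)$ for $z\in P$, and $g=\int_0^1g_t\,dt$. As $\partial_tg_t(z)=(Yf)(\psi_tz,t)$, we have
\[ \sup_{0\leq t\leq1}\|g_t-g\|_{L^p(P)}\lesssim\|Yf\|_p,\quad\|\nabla g\|_{L^p(P)}\lesssim\|\nabla f\|_p. \]
The first bound gives $\osc(f;K)\lesssim\osc(g;P)+\|Yf\|_p$. Since $g_1=g_0\circ F$, it also gives
\[ \|g\circ F-g\|_{L^p(P)}\leq\|(g-g_0)\circ F\|_{L^p(P)}+\|g_1-g\|_{L^p(P)}\lesssim\|Yf\|_p. \]
Combining these estimates with~\eqref{disc2} and~\eqref{red}, we obtain~\eqref{add}. Together with \S\ref{s61}, this proves the theorem.
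\end{proof}

Both constructions below rely on the following remark. Suppose that the Jacobian of $F$, for some smooth volume on $P$, is at least $A^{-1}$ with $A\geq2$. As $F$ is injective, the $L^p$ norms for that volume satisfy
\begin{equation}\label{comp}
\|u\circ F^k\|_p\leq A^k\|u\|_p,\quad\|g\circ F^k-g\|_p\leq A^k\|g\circ F-g\|_p.
\end{equation}

\subsection{Proof of Proposition~\ref{map} for $d\geq4$}\label{s63}

Let $\ell=d-2\geq2$ and let $\mathbb B$ be the closed unit ball of $\R^\ell$. We take $P=\T\times\mathbb B$, embedded in $\R^{d-1}$ in the standard way, with coordinates $(x,w)$ and volume $dx\,dw$.

\step{1. A densely packed solenoid}

For a large integer $q$, let
\[ N=(2q)^\ell,\quad\sigma=(4q\sqrt\ell)^{-1},\quad\mu=\sigma/5. \]
Consider the cubic grid centered at the origin of $\R^\ell$, with spacing $\sigma$ and $2q$ vertices on each side. It lies in the ball of radius $1/4$. Since $\ell\geq2$ and $2q$ is even, there is a cycle of edges visiting each of its $N$ vertices exactly once. Let $a_0:\T\to\R^\ell$ parametrize this cycle at constant speed.

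For every $x$, the $N$ points $a_0(x+j/N)$ occupy the same relative position on the $N$ edges of the cycle. Disjoint edges are at distance at least $\sigma$. On two consecutive edges, the points are at distance $\sigma$ or $\sigma(t^2+(1-t)^2)^{1/2}$ for some $t\in[0,1]$. So all the mutual distances are at least $\sigma/\sqrt2$. Rounding the corners, we get a smooth embedding $a$ of $\T$ in the ball of radius $1/2$ such that the points $a(x+j/N)$ are always more than $2\mu$ apart.

For any smooth loop $R:\T\to O(\ell)$, the map
\[ F(x,w)=(Nx,\,a(x)+\mu R(x)w) \]
is then an embedding of $P$ in its interior. Its Jacobian is $N\mu^\ell=A^{-1}$, where $A=(10\sqrt\ell)^\ell$ does not depend on $q$.

\step{2. The isotopy}

The curve $x\mapsto(Nx,a(x))$ is unknotted in $\R^{d-1}$. This is automatic if $d-1\geq4$. If $d-1=3$, deform $a$ to a round circle through embeddings in the disc. The curve stays embedded during the deformation, and ends as a torus knot of type $(N,\pm1)$, which is trivial.

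By uniqueness of tubular neighborhoods (\cite{Hir76}, Chapter 4), the map $F$ with $R=\mathrm{Id}$ is therefore isotopic to $(x,w)\mapsto(x,R_0(x)w)$ for some loop $R_0$ in $O(\ell)$. The choice $R=R_0^{-1}$ gives (i).

\step{3. The estimate}

Let $\bar g(x)$ be the mean of $g$ on $\{x\}\times\mathbb B$, also viewed as a function on $P$. On each of these balls, $F^k$ is a similarity of ratio $\mu^k$. So~\eqref{comp} gives
\[ \|\nabla_w(g\circ F^k)\|_p\leq(A\mu)^k\|\nabla g\|_p. \]
Apply the Poincar\'e inequality to $g\circ F^k$ on each ball, and compare $g\circ F^k$ with $g$ by~\eqref{comp}. We obtain $\|g-\bar g\|_p\lesssim A^k\Delta_k$. Using~\eqref{comp} once more,
\[ \|\bar g\circ F^k-\bar g\|_p\leq\|(\bar g-g)\circ F^k\|_p+\|g\circ F^k-g\|_p+\|g-\bar g\|_p\lesssim A^{2k}\Delta_k. \]

Let $\Pi$ be the operator which averages a function of $x$ over each interval $[jN^{-k},(j+1)N^{-k})$. Since $\bar g\circ F^k$ is the function $x\mapsto\bar g(N^kx)$, its image under $\Pi$ is the constant $c=\int_\T\bar g$. Hence
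\[ \|\bar g-c\|_p\leq\|\bar g-\Pi\bar g\|_p+\|\Pi(\bar g-\bar g\circ F^k)\|_p\lesssim N^{-k}\|\nabla g\|_p+A^{2k}\Delta_k. \]
As $N^{-1}=A\mu^\ell\leq A\mu$, this proves (ii) with $B=A^2$.

\subsection{Proof of Proposition~\ref{map} for $d=3$}\label{s64}

We work on a double cover of $P$ contained in $\T^2$.

\step{1. A Plykin map with Jacobian at least $1/2$}

Let $L$ be a large power of the matrix $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$, acting on $\T^2$. It preserves area and fixes the four fixed points of $-\mathrm{Id}$. Around each of these points we use coordinates $(x,y)$ along the eigendirections, so that $L(x,y)=(\mu^{-1}x,\mu y)$ with $\mu<1/8$. We scale the flat metric so that the four squares $\{|x|,|y|\leq5\}$ are embedded and disjoint. Let $S$ be the union of the four slits $\{|x|\leq4,\ y=0\}$, and let $\hat P$ be the complement of the four open discs of radius $1/2$.

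Choose a smooth even function $\beta:\R\to[0,1]$, supported in $(-4,4)$ and equal to one on $[-1,1]$, with $-1/2\leq\beta'\leq0$ on $[0,\infty)$. Define $D$ on $\T^2\setminus S$ by
\[ D(x,y)=\big(x,\,y+\mathrm{sgn}(y)\beta(x)\beta(y)\big) \]
in the four squares, and by the identity elsewhere. This is a smooth embedding with bounded first derivatives. It sends $\partial_y$ to a multiple of $\partial_y$, and this multiple, which is also its Jacobian, lies in $[1/2,1]$. Its image avoids the squares $\{|x|,|y|\leq1\}$, so it lies in the interior of $\hat P$.

The map $\hat F=D\circ L$ is defined outside $L^{-1}S$. This set is contained in $S$ and in the four discs, so $\hat F$ is defined both on $\hat P$ and on $\T^2\setminus S$. It takes values in the interior of $\hat P$, has Jacobian at least $1/2$, and multiplies $\partial_y$ by a factor at most $\mu$.

\step{2. The isotopy}

The involution $-\mathrm{Id}$ commutes with $\hat F$ and acts freely on $\hat P$. The quotient $P$ is a sphere with four holes, and $\hat F$ induces an embedding $F:P\to\mathrm{int}\,P$.

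In the definition of $D$, replace $\mathrm{sgn}$ by a smooth odd non-decreasing function which agrees with it outside a very small interval. This does not change $\hat F$ on $\hat P$, and it turns $\hat F$ into a diffeomorphism of $\T^2$ which commutes with $-\mathrm{Id}$ and fixes the four points. So $F$ extends to an orientation-preserving homeomorphism of the sphere $\T^2/\{\pm\mathrm{Id}\}$ which fixes a point in each hole.

Removing one of these points, we regard $P$ as a disc with three holes in $\R^2$. Then $F$ sends the outer boundary of $P$ to the outer boundary of $F(P)$. By the smooth Schoenflies theorem, $F$ extends across the three holes to an orientation-preserving embedding of the disc. Such an embedding is isotopic to the inclusion (\cite{Hir76}, Chapter 8), which gives (i).

\step{3. Comparison with the linear map}

Lifting functions to $\hat P$, it is enough to prove~\eqref{disc} for $\hat P$ and $\hat F$. We drop the hats, and we may assume that $g$ has zero mean on $P$. All norms below are those of $L^p(\T^2)$, except that $\nabla g$ is measured on $P$.

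Define two functions on $\T^2\setminus S$ by
\[ u=g\circ D,\quad v=g\circ F^{k+1}. \]
We have $\|\partial_yv\|_p\leq(2\mu)^{k+1}\|\nabla g\|_p$. Any point $z\notin S$ is joined to $Dz$ by a segment of length at most one, parallel to $\partial_y$ and disjoint from $S$. Hence
\[ \|v\circ D-v\|_p\leq2\|\partial_yv\|_p\lesssim2^k\Delta_k. \]
On the other hand,
\[ v-u\circ L=(g\circ F^k-g)\circ F,\quad v\circ D-u=(g\circ F^{k+1}-g)\circ D. \]
By~\eqref{comp} with $A=2$, both functions have norm $\lesssim2^k\Delta_k$. Adding the three bounds, we find
\begin{equation}\label{lin}
\|u\circ L-u\|_p\lesssim2^k\Delta_k.
\end{equation}

\step{4. Translations}

For $e\in\R^2$, let $\rho(e)=\|u(\cdot+e)-u\|_p$. We claim that if $e$ is parallel to $\partial_x$ or to $\partial_y$, then
\begin{equation}\label{mod}
\rho(e)\lesssim|e|^{1/p}\|\nabla g\|_p.
\end{equation}
By the Poincar\'e inequality on $P$, both $u$ and its gradient on $\T^2\setminus S$ have norm $\lesssim\|\nabla g\|_p$. So we may assume $|e|\leq1$. The points $z$ for which the segment $[z,z+e]$ misses $S$ contribute $\lesssim|e|\,\|\nabla g\|_p$ to $\rho(e)$. If $e$ is parallel to $\partial_x$, this covers almost every $z$. If $e$ is parallel to $\partial_y$, then for the remaining points both $z$ and $z+e$ lie in the rectangles $\{|x|\leq4,\ |y|\leq|e|\}$. The one-dimensional Sobolev inequality in $y$, on each side of the slits, shows that the integral of $|u|^p$ over these rectangles is $\lesssim|e|\,\|\nabla g\|_p^p$. This proves~\eqref{mod}.

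As $L$ preserves area, comparing $u$ with $u\circ L^j$ gives
\[ \rho(e)\leq2|j|\,\|u\circ L-u\|_p+\rho(L^je),\quad j\in\Z. \]
Let $e$ be an eigenvector of bounded length. Take $j=\pm\lceil p\rceil k$, with the sign for which $|L^je|\leq\mu^{pk}|e|$. Then~\eqref{lin} and~\eqref{mod} yield
\[ \rho(e)\lesssim k2^k\Delta_k+\mu^k\|\nabla g\|_p\lesssim4^k\Delta_k. \]
Every translation of $\T^2$ is the composition of two translations of this kind, so the same bound holds for all $e\in\T^2$. Averaging over $e$ gives $\|u-c\|_p\lesssim4^k\Delta_k$, where $c$ is the mean of $u$.

Finally, $g\circ F=u\circ L$ on $P$. Therefore
\[ \|g-c\|_{L^p(P)}\leq\|g-g\circ F\|_{L^p(P)}+\|u-c\|_p\lesssim4^k\Delta_k. \]
This is (ii) with $B=4$, and the proof of Proposition~\ref{map} is complete.

\appendix

\section{Technical lemmas}

The two lemmas below carry an estimate from a neighborhood of an attractor to the whole manifold. In both, $1\leq p<\infty$.

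\begin{lemma}\label{tech1}
Let $Y$ be a smooth vector field on $M$. Let $K,K'$ be compact sets with $\varphi_t(K)\subset K'$ for some $t\geq0$. Then
\[ \|f\|_{L^p(K)}\lesssim\|f\|_{L^p(K')}+\|Yf\|_p. \]
\end{lemma}

\begin{proof}
Write $f=f\circ\varphi_t-\int_0^t(Yf)\circ\varphi_\tau\,d\tau$, and use that the Jacobian of $\varphi_\tau$ is bounded away from zero for $0\leq\tau\leq t$.
\end{proof}

\begin{lemma}\label{tech2}
Let $U\subset M$ be a compact domain with non-empty smooth boundary. Let $Y_0$ be a smooth vector field on $U$ which points strictly inward along $\partial U$. Then $Y_0$ extends to a smooth vector field $Y$ on $M$, independent of $p$, such that
\[ \|f\|_p\lesssim\|f\|_{L^p(U)}+\|Yf\|_p. \]
In particular, $\osc(f;M)\lesssim\osc(f;U)+\|Yf\|_p$.
\end{lemma}

\begin{proof}
Let $V$ be the closure of $M\setminus U$. As $M$ is connected, each component of $V$ has non-empty boundary. Solve $\mathrm{div}\,\nabla h=1$ on $V$ with $h=0$ on $\partial V$. By the maximum principle and Hopf's lemma, $Z=\nabla h$ points strictly into $U$ along $\partial V$.

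Extend $Y_0$ smoothly to a neighborhood of $U$. Choose a collar $\partial V\times[0,2]$ in $V$, with $\partial V\times\{0\}=\partial V$, so thin that the collar coordinate has negative derivative along both $Y_0$ and $Z$. Let $Y$ be equal to $Y_0$ on $U$, to a convex combination of $Y_0$ and $Z$ on $\partial V\times[0,1]$, and to $Z$ elsewhere, the combination being chosen so that $Y$ is smooth.

Let $U'$ be the union of $U$ and the collar. The flow sends $U'$ into $U$ in finite time, so Lemma~\ref{tech1} gives
\begin{equation}\label{collar}
\|f\|_{L^p(U')}\lesssim\|f\|_{L^p(U)}+\|Yf\|_p.
\end{equation}
Outside $U'$ we have $\mathrm{div}\,Y=1$. Integration by parts and H\"older's inequality give
\[ \int_M|f|^p\,\mathrm{div}\,Y=-\int_MY(|f|^p)\leq p\,\|f\|_p^{p-1}\|Yf\|_p. \]
Therefore
\[ \|f\|_p^p\lesssim\|f\|_{L^p(U')}^p+\|f\|_p^{p-1}\|Yf\|_p\leq\|f\|_p^{p-1}\big(\|f\|_{L^p(U')}+\|Yf\|_p\big). \]
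Together with~\eqref{collar}, this proves the first assertion. The second follows by applying it to $f-c$.
\end{proof}

\end{document}
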